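\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\rat}{\mathbb Q}
\newcommand{\intg}{\mathbb Z}
\newcommand{\real}{\mathbb R}
\newcommand{\com}{\mathbb C}
\newcommand{\alg}{\overline\rat}
\newcommand{\algt}{\alg^{\times}}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\G}{\mathcal G}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm{Norm}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\oa}{\mathrm{oa}}

\title[Mordell--Lang for the ultrametric Mahler measure]{A Mordell--Lang theorem for the ultrametric Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
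The algebraic numbers of Mahler measure at most $B$, of all degrees, generate a group which has infinite rank when $B$ is large. We prove a Mordell--Lang theorem for this group: on a subvariety of $\gm^n$ of dimension less than $n/2$, it has only finitely many points outside the anomalous locus. For curves this yields a necessary and sufficient condition for finiteness. We also show that, in large degree, every multiplicative relation among numbers of bounded Mahler measure contains a relative norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ denote the absolute logarithmic Weil height on $\algt$. The {\it Mahler measure} of $\alpha\in\algt$ is given by
\[
	\log M(\alpha)=[\rat(\alpha):\rat]\,h(\alpha).
\]
If $\alpha$ is a root of a non-zero polynomial with integer coefficients, then $M(\alpha)$ is at most the Euclidean norm of the coefficient vector. Lehmer \cite{Lehmer} asked whether $M$ is bounded away from $1$ outside the roots of unity. The question is open, and Dobrowolski's estimate \cite{Dob} is still the best general one up to a constant.

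To study it geometrically, Dubickas and Smyth \cite{DS} introduced the {\it metric Mahler measure} $M_1$, and Fili and Samuels \cite{FS} the {\it ultrametric Mahler measure} $M_\infty$. These are
\[
	M_1(\alpha)=\inf\prod_i M(\alpha_i)\qquad\text{and}\qquad M_\infty(\alpha)=\inf\max_i M(\alpha_i),
\]
with both infima running over the factorizations $\alpha=\alpha_1\cdots\alpha_r$ in $\algt$. Samuels \cite{Sam} proved that they are attained. Thus, for $B>1$, the set
\[
	\Gamma_B=\{\alpha\in\algt: M_\infty(\alpha)\le B\}
\]
is the group generated by all algebraic numbers of Mahler measure at most $B$. Extracting a root does not increase $M$, so $\Gamma_B$ contains every root of each of its elements. Lehmer's question is whether some $\Gamma_B$ is a torsion group. The value of $M_\infty$ at an integer greater than $1$ is its largest prime factor, and one may regard $\Gamma_B$ as the group of $B$-smooth algebraic numbers.

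It follows from \cite{Sam} that $\Gamma_B$ meets each number field in a group of finite rank. Groups of finite rank are governed by Laurent's theorem \cite{Lau}, the toric case of the Mordell--Lang conjecture. By a {\it coset} we mean a translate of a subtorus. The theorem says that the points of such a group on a subvariety $X\subseteq\gm^n$ lie in finitely many cosets contained in $X$. For $\Gamma_B$ itself this is false. Indeed, if $\alpha^m=\alpha+1$ with $m\geq 2$, then $M(\alpha)\le\sqrt3$, so the line $y=x+1$ has infinitely many points in $\Gamma_{\sqrt3}^2$. In particular, $\Gamma_B$ has infinite rank for $B\ge\sqrt3$.

Our main result is that finiteness nevertheless holds when the codimension is large enough. Let $X\subseteq\gm^n$ be an irreducible closed subvariety over $\alg$. Following Bombieri, Masser and Zannier \cite{BMZ}, call an irreducible subvariety $Y\subseteq X$ of positive dimension {\it anomalous} if it lies in a coset $T$ with
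\[
	\dim Y>\dim X+\dim T-n.
\]
The complement in $X$ of all anomalous subvarieties is a Zariski open set $X^{\oa}$.

\begin{thm}\label{Main}
	If $\dim X<n/2$, then $X^{\oa}\cap\Gamma_B^n$ is finite for every $B>1$.
\end{thm}

For curves, this gives a complete answer.

\begin{thm}\label{Curves}
	Let $C\subseteq\gm^n$ be an irreducible curve over $\alg$. Then $C\cap\Gamma_B^n$ is finite for every $B>1$ if and only if $C$ is contained in no coset of dimension at most $2$.
\end{thm}

For example, only finitely many $x\in\alg$ have $x$, $x+1$ and $x+2$ all in $\Gamma_B$. No bound is imposed on the degree or height of $x$, or on the number of factors.

Laurent's theorem has been extended to points near a group of finite rank by Poonen \cite{Poo}, and to points satisfying enough multiplicative relations modulo such a group by Maurin \cite{Mau}. Neither extension covers $\Gamma_B^n$. Its points can have coordinates that are independent modulo any given group of finite rank, and can lie arbitrarily far from that group. Our method says nothing when $n/2\le\dim X\le n-2$. It also does not decide Lehmer's question, and all our results hold regardless of the answer.

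Behind these theorems is the fact that numbers of bounded Mahler measure are nearly as independent as primes. Let $\delta(\alpha)$ be the least degree of a positive power of $\alpha$. Equivalently, $\delta(\alpha)$ counts the conjugates of $\alpha$ up to roots of unity (see \cite{FM}).

\begin{thm}\label{Relations}
	For $B>1$ and $\varepsilon>0$ there exists $d_0$ with the following property. Let $\alpha_1,\ldots,\alpha_r$ be pairwise multiplicatively independent numbers of Mahler measure at most $B$, and suppose that $\alpha_1^{a_1}\cdots\alpha_r^{a_r}$ is a root of unity, where the $a_i$ are non-zero integers. If
	\[
		d=\delta(\alpha_1)=\max_i\delta(\alpha_i)\ge d_0,
	\]
	then there is a number field $K$ such that, up to roots of unity, $\alpha_1^{a_1}$ has at least $d^{1-\varepsilon}$ conjugates over $K$ and all of them occur among the $\alpha_i^{a_i}$.
\end{thm}

Such norm relations do occur: the product of the roots of $x^m-x-1$ is $\pm1$.

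In section \ref{Isolating} we construct automorphisms of $\alg$ which move very few numbers of bounded Mahler measure. The inputs are the higher dimensional Dobrowolski bound of Amoroso and David and one consequence of the classification of finite simple groups. We deduce the three theorems above in section \ref{Proofs}. Section \ref{Applications} gives two applications. We evaluate $M_1$ and $M_\infty$ in large degree, and we bound the rank of $\Gamma_B$ in a number field in terms of its degree alone.

\section{Isolating three conjugates}\label{Isolating}

Fix $B>1$ and $0<\varepsilon\le1/10$. We write the $\rat$-vector space $\G=\algt/\tor(\algt)$ additively and denote the class of $\alpha$ by $[\alpha]$. The group $G=\gal(\alg/\rat)$ acts on $\G$ and preserves $h$.

By a {\it line} we mean a subspace $\rat[\alpha]\neq 0$ with $M(\alpha)\le B$. Its {\it degree} is $\delta(\alpha)$, the size of the orbit of any of its non-zero vectors. An automorphism preserving a line acts on it by $\pm1$. Hence the orbit of a line of degree $d$ consists of $d$ or $d/2$ lines.

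Let $K$ be the fixed field of the stabilizer of $[\alpha]$, and put $\beta=\norm_{\rat(\alpha)/K}(\alpha)$, much as in \cite[Lemma 3.1]{Sam}. Then $[\beta]=[\rat(\alpha):K]\cdot[\alpha]$, so that $\rat(\beta)=K$ and $M(\beta)=M(\alpha)$. Thus each line of degree $d$ is spanned by the class of a number $\beta$ with
\begin{equation}\label{Rep}
	[\rat(\beta):\rat]=d\qquad\text{and}\qquad h(\beta)\le\frac{\log B}{d}.
\end{equation}
By Northcott's theorem, there are finitely many lines of each degree. Let $F_d$ be the span of the lines of degree at most $d$, and let $G_d$ be the image of $G$ in $\GL(F_d)$, which is a finite group. The union of the $F_d$ is the image of $\Gamma_B$ in $\G$.

\begin{thm}\label{Cycles}
	There exists $d_0=d_0(B,\varepsilon)$ such that, for $d\ge d_0$, the lines of degree $d$ have a $G$-invariant partition into blocks $\Delta$ with the following properties.
	\begin{enumerate}[(i)]
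		\item $\Delta$ lies in a single orbit, and $|\Delta|\ge d^{1-\varepsilon}$.
		\item Any three lines of $\Delta$ are linearly independent.
		\item Each cyclic permutation of three lines of $\Delta$ is induced by an element of order $3$ in $G_d$ which is the identity on every other line of degree at most $d$.
	\end{enumerate}
\end{thm}

The principle that a small Mahler measure forces a large Galois group is due to Amoroso and David \cite{AD}. Alternating groups on blocks of conjugates of a small point appear in the work of Jha and Thangadurai \cite{JT}, who build on arguments of Chen. We prove the version that we need in Lemma \ref{Alternating}. The essential further feature of (iii) is that it controls all the lines at once, including those in other orbits.

According to \cite[Th\'eor\`eme 1.6]{AD}, for each $t$ there are $c(t),\kappa(t)>0$ such that multiplicatively independent numbers $\beta_1,\ldots,\beta_t$ generating a field of degree $D$ satisfy
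\begin{equation}\label{ADBound}
	h(\beta_1)\cdots h(\beta_t)\ge\frac{c(t)}{D(\log 3D)^{\kappa(t)}}.
\end{equation}

\begin{lem}\label{Orbits}
	Fix $t$. The $G$-orbit of a $t$-tuple of linearly independent lines, each of degree at least $d$, has at least $d^{t-o(1)}$ elements as $d\to\infty$.
\end{lem}
\begin{proof}
	Choose $\beta_1,\ldots,\beta_t$ for these lines as in \eqref{Rep}. By \eqref{ADBound} they generate a field of degree at least $d^{t-o(1)}$. Since $\beta_i$ and $[\beta_i]$ have the same stabilizer, this degree is at most $2^t$ times the size of the orbit.
\end{proof}

The next lemma is our only use of the classification.

\begin{lem}\label{SmallClass}
	There is an absolute constant $c_0\in\mathbb N$ with the following property. Let $H$ be a permutation group of degree $N$, and let $S$ be a simple factor of a non-abelian minimal normal subgroup of $H$. Then some $g\in S\setminus\{1\}$ has at most $N^{c_0}$ conjugates in $H$.
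\end{lem}
\begin{proof}
	The normal subgroup has at most $N$ simple factors. So it suffices to find $g\neq 1$ whose orbit under $\mathrm{Aut}(S)$ has size $N^{O(1)}$. If $S$ is alternating, take a $3$-cycle. If $S$ is classical, with natural module of dimension $m$ over $\mathbb F_q$, take a long root element. Its matrix differs from the identity by a matrix of rank at most $2$, so its class in $S$ has at most $q^{4m}$ elements. Moreover $|\mathrm{Out}(S)|\le q^{O(m)}$ and $q^m\le N^{O(1)}$. If $S$ is exceptional or sporadic, then $|S|\le N^{O(1)}$ and any $g$ will do. The orders and minimal degrees used here are tabulated in \cite[Chapter 5]{KL}.
\end{proof}

\begin{lem}\label{Alternating}
	Let $\Omega$ be an orbit of lines of degree $d$. Let $\Delta\subseteq\Omega$ be minimal among the blocks of imprimitivity with more than one element, where $\Delta=\Omega$ is allowed. Then $|\Delta|\ge d^{1-o(1)}$. If $d$ is large, the group induced on $\Delta$ by its stabilizer contains $\alt(\Delta)$.
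\end{lem}
\begin{proof}
	Put $N=|\Delta|$, let $U$ be the span of $\Delta$, and let $r=\dim U$. The stabilizer of $\Delta$ induces a finite group $\widetilde H\subseteq\GL(U)$ and a primitive group $H\subseteq\sym(\Delta)$. A pair of distinct lines of $\Delta$ has at most $|\Omega|N\leq dN$ conjugates, so Lemma \ref{Orbits} gives $N\ge d^{1-o(1)}$. The number of blocks in $\Omega$ is therefore $N^{o(1)}$, and the same lemma shows that, for fixed $t$,
	\begin{equation}\label{Large}
		\text{every $t$-tuple of independent lines of $\Delta$ has at least $N^{t-o(1)}$ images under $H$.}
	\end{equation}
	On the other hand, for $g\in H$ with conjugacy class $g^H$,
	\begin{equation}\label{Small}
		\text{the tuple $(\ell_1,g\ell_1,\ldots,\ell_t,g\ell_t)$ has at most $N^t|g^H|$ images under $H$.}
	\end{equation}
	Applying both statements to a pair $(\ell,g\ell)$ of distinct lines, we find that
	\begin{equation}\label{Classes}
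		|g^H|\ge N^{1-o(1)}\qquad\text{for all }g\in H\setminus\{1\}.
	\end{equation}

	We first show that $H$ has no abelian minimal normal subgroup. Suppose that $A\cong\mathbb F_p^m$ is one. Then $\Delta$ is an affine space under $A$, on which $H$ acts by affine maps. Given $x,y,z\in\Delta$, let $t\le 3$ be the dimension of their span in $U$. The pointwise stabilizer of this span has index at most $(2N)^t$ in $\widetilde H$, and it fixes the element $x+y-z$ of the affine space $\Delta$. By \eqref{Large}, that line belongs to the span. Hence an affine basis of $\Delta$ spans $U$, and
	\[
		r\le m+1\le1+\log_2N.
	\]
	The kernel of $\widetilde H\to H$ acts on each line of $\Delta$ by a character. By primitivity these characters are all equal or all distinct, and the latter is impossible because $r<N$. So the kernel lies in $\{\pm1\}$, and $H$ embeds in $\PGL(U)$.

	Commutators of lifts now define an $H$-invariant pairing on $A$, which is either non-degenerate or trivial. In the first case $r\ge\sqrt{|A|}=\sqrt N$, which is false for large $N$. In the second case the lifts are simultaneously diagonalizable over $\com$. Then $A$ embeds in the $p$-torsion of the diagonal torus of $\PGL_r(\com)$. That group has order $p^{r-1}\le|A|$, so $A$ contains the class of $\mathrm{diag}(e^{2\pi i/p},1,\ldots,1)$. This element has at most $r$ conjugates in $H$, contrary to \eqref{Classes}.

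	We may therefore choose $S$ and $g$ as in Lemma \ref{SmallClass}. Take a maximal sequence $\ell_1,\ldots,\ell_t$ in $\Delta$ such that the $2t$ lines $\ell_i,g\ell_i$ are independent. By \eqref{Large} and \eqref{Small} no such sequence has length $c_0+1$, so $t\le c_0$.

	If every $2c_0+2$ distinct lines of $\Delta$ are independent, maximality shows that $g$ moves at most $4c_0$ lines. By Jordan's theorem \cite[\S 3.3]{DM}, a primitive group with a non-trivial element of bounded support contains the alternating group once its degree is large. In this case we are done.

	It remains to rule out a dependence among $2c_0+2$ distinct lines. Choose conjugate non-zero vectors $u_\ell\in\ell$ for $\ell\in\Delta$, so that $\widetilde H$ permutes the $\pm u_\ell$. Give $U\otimes\real$ the Euclidean structure it inherits as a quotient of $\real^\Delta$. This structure is invariant and satisfies $\sum_\ell\langle v,u_\ell\rangle^2=\|v\|^2$ for all $v$. Consequently $\|u_\ell\|^2=r/N$ and
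	\[
		\sum_{\ell'\in\Delta}\cos^2\angle(u_\ell,u_{\ell'})=\frac Nr.
	\]
	The dependence gives two distinct lines $\ell,\ell'$ whose cosine is at least $1/(2c_0+2)$ in absolute value. By \eqref{Large}, the line $\ell'$ has at least $N^{1-o(1)}$ images under the stabilizer of $\ell$. We conclude that $r\le N^{o(1)}$.

	Let $g_1\in\widetilde H$ be a lift of $g$. Let $g_2$ be a conjugate of $g_1$ whose image in $H$ does not commute with $g$, which exists because $S$ is simple and non-abelian. Write $U_0$ for the span of the lines $\ell_i,g\ell_i$, and put $U_1=U_0+g_1U_0$. Maximality gives $g_1u_\ell\in\ell+U_1$ for all $\ell\in\Delta$. By conjugation, $g_2u_\ell\in\ell+U_2$ for a subspace $U_2$ of the same dimension. Hence the image of $g_1g_2-g_2g_1$ lies in $U_1+U_2+g_1U_2+g_2U_1$. So $w=(g_2g_1)^{-1}g_1g_2$ is non-trivial in $H$, and $w-1$ has rank at most $c_1=16c_0$.

	We count the conjugates of $w$ by the polynomial method for sets with few distances \cite{DGS}. If $y$ and $y'$ are conjugates of $w$ in $\widetilde H$, then $r-\mathrm{tr}(y^{-1}y')$ is an integer between $0$ and $4c_1$, and it vanishes only when $y=y'$. The polynomial functions
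	\[
		z\mapsto\prod_{j=1}^{4c_1}\left(r-j-\mathrm{tr}(y^{-1}z)\right)
	\]
	on $\mathrm{End}(U)$, one for each $y$, are therefore linearly independent. Thus $w$ has at most $(r^2+1)^{4c_1}\le N^{o(1)}$ conjugates, contradicting \eqref{Classes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cycles}]
	In each orbit of lines of large degree, fix a system of minimal blocks as in Lemma \ref{Alternating}. That lemma gives (i). Let $\Delta$ be a block of degree $d$ and size $N$. If three of its lines were dependent, then by triple transitivity $\Delta$ would span a plane. Finite subgroups of $\GL_2(\rat)$ have bounded order, so (ii) follows.

	The orbit containing $\Delta$ has $s\le d^{1/10}$ blocks. The kernel of the action of $G_d$ on these blocks has index at most $s!<N!/2$. It therefore induces a non-trivial normal subgroup of $\alt(\Delta)$ or $\sym(\Delta)$, and its commutator subgroup induces $\alt(\Delta)$. Choose $R$ minimal among the subnormal subgroups of $G_d$ which preserve $\Delta$ and induce $\alt(\Delta)$. Then every proper normal subgroup of $R$ acts trivially on $\Delta$. In particular, $R$ is perfect and acts trivially on any set of fewer than $N$ elements.

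	We claim that $R$ preserves each line of degree at most $d$ outside $\Delta$. Suppose that it moves one, of degree $d'$. Then $d^{9/10}\le N\le d'\le d$, so Lemma \ref{Alternating} applies to the block $\Delta'$ containing this line. Its orbit has $s'\le d^{1/10}<N$ blocks, so $R$ preserves $\Delta'$. The group induced by $R$ on $\Delta'$ is non-trivial, perfect and subnormal in $\sym(\Delta')$, hence equals $\alt(\Delta')$. The kernel of this action is a proper normal subgroup of $R$, and by simplicity it equals the kernel of the action on $\Delta$. Thus the image $\overline R$ of $R$ in $\sym(\Delta)\times\sym(\Delta')$ is the graph of an isomorphism of alternating groups. As $N>6$, this isomorphism comes from a bijection $\ell\mapsto\ell'$.

	Let $\overline J\subseteq\sym(\Delta)\times\sym(\Delta')$ be the image of the joint stabilizer of the two blocks. It contains $\overline R$ as a subnormal subgroup. A graph is not subnormal in $\alt(\Delta)\times\alt(\Delta')$, so $\overline J$ does not contain $1\times\alt(\Delta')$. It follows that $\overline J$ acts faithfully on $\Delta$, whence $[\overline J:\overline R]\le2$. The pair $(\ell,\ell')$ then has at most $2ss'N\le2d^{11/10}$ conjugates. Lemma \ref{Orbits} requires at least $d^{9/5-o(1)}$, and this contradiction proves the claim.

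	Finally, take an element of $R$ inducing a given cyclic permutation of three lines of $\Delta$. Its cube preserves all lines of degree at most $d$, so has order at most $2$. Its fourth power has order $3$ and induces the same permutation. Having odd order, it is the identity on every line that it preserves.
\end{proof}

\section{Proofs of Theorems \ref{Main}, \ref{Curves} and \ref{Relations}}\label{Proofs}

Let $d\ge d_0$, where $d_0$ is large enough that all blocks have at least five lines. Any element of $G_d$ as in Theorem \ref{Cycles} (iii) will be called a {\it $3$-cycle}, and the three lines that it moves are its {\it support}. For a subset $J$ of a block with $|J|\ge5$, let $R(J)$ be the group generated by all $3$-cycles supported in $J$.

The group $R(J)$ maps onto $\alt(J)$, and the kernel is a $2$-group. Since $R(J)$ is generated by elements of order $3$, it has no non-trivial quotient which is a $2$-group. Therefore
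\begin{equation}\label{Head}
	\text{every proper normal subgroup of $R(J)$ acts trivially on the set $J$.}
\end{equation}
In particular, $R(J)$ is perfect and has no proper subgroup of index less than $|J|$.

Let $\Pi_d$ be the direct product of the groups $R(\Delta)$ over the blocks of degree $d$. It is normal in $G_d$ and acts trivially on $F_{d-1}$. Write $p_d:F_d\to F_d$ for the average over $\Pi_d$. Samuels' reduction identifies the image of this projection.

\begin{lem}\label{Descent}
	If $M(\alpha)\le B$ and $\delta(\alpha)\le d$, then $p_d[\alpha]=[\alpha']$ for some $\alpha'$ with $M(\alpha')\le M(\alpha)$ and $\delta(\alpha')<d$. Consequently, the vectors of $F_d$ fixed by $\Pi_d$ are exactly those of $F_{d-1}$.
\end{lem}
\begin{proof}
	Let $L$ be the Galois number field fixed by the preimage of $\Pi_d$ in $G$. Put $t=[L(\alpha):L]$ and $\gamma=\norm_{L(\alpha)/L}(\alpha)$. By \cite[Lemma 2.2]{Sam}, we have $\gamma\in L\cap\rat(\alpha)$ and $t=[\rat(\alpha):L\cap\rat(\alpha)]$. Since $h(\gamma)\le t\,h(\alpha)$, this gives $M(\gamma)\le M(\alpha)$. Any $t$-th root $\alpha'$ of $\gamma$ now satisfies $[\alpha']=p_d[\alpha]$ and $M(\alpha')\le M(\alpha)$. The map $p_d$ commutes with $G$, so $\delta(\alpha')\le d$. Equality is impossible because $\Pi_d$ moves every line of degree $d$.
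\end{proof}

\begin{proof}[Proof of Theorem \ref{Relations}]
	We may assume that $\varepsilon\leq 1/10$. Consider any relation $\sum_\ell x_\ell=0$, where $x_\ell\in\ell$ and $\ell$ runs over the lines of degree at most $d$. Applying $g-1$ for a $3$-cycle $g$ yields a relation among three lines of one block, which is trivial by Theorem \ref{Cycles} (ii). So for each block $\Delta$ of degree $d$,
	\begin{equation}\label{Invariant}
		gx_\ell=x_{g\ell}\qquad\text{for all }g\in R(\Delta)\text{ and }\ell\in\Delta.
	\end{equation}
	The classes $a_i[\alpha_i]$ lie on distinct lines and have sum zero. Let $\Delta$ be the block containing the line of $\alpha_1$, and let $K$ be the fixed field of the preimage of $R(\Delta)$ in $G$. The assertion is then \eqref{Invariant} together with Theorem \ref{Cycles} (i).
\end{proof}

To work with points of a variety, we must keep track of the roots of unity which are lost in $\G$.

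\begin{lem}\label{Lift}
	Let $k$ be a number field with $[k:\rat]<|J|$. Suppose that $\gamma_1,\ldots,\gamma_t\in\algt$ have classes in $F_d$ which are fixed by $R(J)$. Then every element of $R(J)$ lifts to an element of $\gal(\alg/k)$ fixing each $\gamma_i$.
\end{lem}
\begin{proof}
	The image of $\gal(\alg/k)$ in $G_d$ has index less than $|J|$, so it contains $R(J)$. Let $S$ be the preimage of $R(J)$ in $\gal(\alg/k)$. Its commutator subgroup $S'$ fixes all roots of unity. Hence $\sigma\mapsto\sigma(\gamma_i)/\gamma_i$ is a homomorphism from $S'$ to $\tor(\algt)$, and $S''$ fixes $\gamma_i$. Since $R(J)$ is perfect, $S''$ maps onto it.
\end{proof}

Now let $X$ be as in Theorem \ref{Main}, defined over a number field $k$. The set $X^{\oa}$ is stable under $\gal(\alg/k)$, and it meets no coset of positive dimension contained in $X$. For $P\in\gm^n(\alg)$ we write $[P]\in\G^n$ for its class. For a primitive vector $a\in\intg^n$ we put $\tau^a=(\tau^{a_1},\ldots,\tau^{a_n})$, and we let $T_a$ be the subtorus formed by these points.

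\begin{lem}\label{Secant}
	Let $A>0$. Suppose that $P\in X^{\oa}$ has $[P]\in F_d^n\setminus F_{d-1}^n$, where $d$ is large in terms of $X$, $B$ and $A$. Then there exist $Q\in X^{\oa}$, a primitive $a\in\intg^n$ and $\tau\in\algt$ such that
	\begin{enumerate}[(i)]
		\item the coset $QT_a$ contains more than $A$ points of $X^{\oa}$,
		\item $Q\tau^a\in X^{\oa}$ and $M(\tau)>A$.
	\end{enumerate}
\end{lem}
\begin{proof}
	By Lemma \ref{Descent}, there is a block $\Delta$ of degree $d$ such that $R(\Delta)$ moves $[P]$. Write
	\[
		[P]=v+\sum_{\ell\in\Delta}x_\ell,
	\]
	where $x_\ell\in\ell^n$ and $v$ is fixed by $R(\Delta)$.

	We first find a set $I\subset\Delta$, of size bounded in terms of $X$, such that $R(\Delta\setminus I)$ fixes $[P]$. Start with $I_0=\emptyset$ and $X_0=X$. Suppose that we have constructed points $e_1,\ldots,e_j$ whose coordinates have classes in the span of $I_j$, and a closed set $X_j\subseteq X$ which contains $P$ and is defined over $k(e_1,\ldots,e_j)$. If $R(\Delta\setminus I_j)$ fixes $[P]$, we stop. Otherwise one of its $3$-cycles moves $[P]$. By Lemma \ref{Lift}, this $3$-cycle has a lift $\sigma$ fixing $k(e_1,\ldots,e_j)$. Adjoin its support to $I_j$ to form $I_{j+1}$, and put
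	\[
		e_{j+1}=\sigma(P)/P,\qquad X_{j+1}=X_j\cap e_{j+1}^{-1}X_j.
	\]
	We have $P\in X_{j+1}$ because $\sigma(P)\in X_j$.

	If $X_{j+1}=X_j$, then $Pe_{j+1}^i\in X$ for all $i\ge0$. As $e_{j+1}$ is not torsion, $P$ would lie on a coset of positive dimension in $X$. So the sets $X_j$ decrease strictly. They are intersections of translates of $X$, and hence are all defined by equations from one finite-dimensional space of polynomials. The number of steps is at most the dimension of that space, and we obtain $I$.

	Next regard $x=(x_\ell)$ as an element of the external direct sum $\bigoplus_{\ell\in\Delta}\ell^n$. It is not fixed by $R(\Delta)$. We claim that, for some $3$-cycle $g\in R(\Delta)$, the vector $y=gx-x$ has a non-zero component outside $I$. Suppose not, and let $g$ have support meeting $I$ in at most one line. Then $y$ has at most one non-zero component, which lies in the support of $g$, and $y+gy+g^2y=0$ forces $y=0$. These $3$-cycles generate a subgroup which maps onto $\alt(\Delta)$ and is normalized by the kernel of $R(\Delta)\to\alt(\Delta)$. It is therefore normal, and equals $R(\Delta)$ by \eqref{Head}. Then $R(\Delta)$ fixes $x$, a contradiction.

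	Fix such a $g$ and a line $m\notin I$ with $y_m\ne0$. Write $y_m=(a_1u,\ldots,a_nu)$ with $a$ primitive and $0\ne u\in m$. Let $Q$ be the image of $P$ under a lift of $g$ to $\gal(\alg/k)$, so that $[Q]=[P]+\sum_\ell y_\ell$. Let $J$ consist of $m$ and all lines of $\Delta$ which lie neither in $I$ nor in the support of $g$. Then $R(J)$ fixes $[P]$ and each $y_\ell$ with $\ell\ne m$. Hence
	\[
		\rho[Q]-[Q]=\big(a_1(\rho u-u),\ldots,a_n(\rho u-u)\big)\qquad\text{for all }\rho\in R(J).
	\]
	In particular, $R(J)$ fixes the class of $\chi(Q)$ for every character $\chi$ which is trivial on $T_a$. Apply Lemma \ref{Lift} to the values at $Q$ of a basis of these characters. For each $\rho\in R(J)$ we obtain a conjugate of $Q$ over $k$ of the form
	\[
		Q\tau_\rho^a,\qquad\text{where }[\tau_\rho]=\rho u-u.
	\]
	These points belong to $X^{\oa}$, and at least $|J|$ of them are distinct. This proves (i).

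	Take $\tau=\tau_\rho$ with $\rho m\ne m$. The relation $[\tau]=\rho u-u$ involves three pairwise independent classes, two of which span lines of degree $d$. If $M(\tau)\le A$, then for large $d$ this contradicts Theorem \ref{Relations}, applied with $\max\{A,B\}$ in place of $B$. So (ii) holds.
\end{proof}

The last ingredient is that a subtorus $T_a$ meets a fixed hypersurface in the roots of a polynomial of bounded length. This observation is familiar from the work of Schinzel and of Bombieri and Zannier \cite{Zan}.

\begin{proof}[Proof of Theorem \ref{Main}]
	Suppose that $X^{\oa}\cap\Gamma_B^n$ is infinite. Each $F_d$ has finite dimension, so by Laurent's theorem only finitely many of these points have class in $F_d^n$. Lemma \ref{Secant} therefore applies with $A=\nu$ for every positive integer $\nu$. Denote the resulting data by $Q_\nu$, $a_\nu$ and $\tau_\nu$, and put $E_\nu=\tau_\nu^{a_\nu}$.

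	Let $Z\subseteq\gm^n$ be minimal among the closed sets defined over $\rat$ which contain $E_\nu$ for infinitely many $\nu$, and pass to those $\nu$. Choose equations $f_1,\ldots,f_s$ for $Z$ with integer coefficients. The Laurent polynomial $f_i(z^{a_\nu})$ in the variable $z$ has bounded length and vanishes at $\tau_\nu$. Since $M(\tau_\nu)\to\infty$, it vanishes identically for large $\nu$.

	Passing to a subsequence, we may assume that the same pairs of monomials of each $f_i$ agree on $T_{a_\nu}$ for every $\nu$. Let $T$ be the identity component of the algebraic group on which all these pairs agree. Then $T_{a_\nu}\subseteq T\subseteq Z$. Subtori are defined over $\rat$, so $T=Z$ by minimality. Minimality also shows that every infinite subsequence of $(E_\nu)$ is Zariski dense in $T$, because a proper subvariety of $T$ over $\alg$ has only finitely many conjugates.

	Suppose first that $\dim T\le\dim X$. Then $\dim X+\dim T<n$, so every component of $X\cap Q_\nu T$ of positive dimension is anomalous. The points of $X^{\oa}\cap Q_\nu T$ are thus isolated in $X\cap Q_\nu T$, and B\'ezout's theorem bounds their number independently of $\nu$. This contradicts Lemma \ref{Secant} (i).

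	Suppose instead that $\dim T>\dim X$. Some irreducible component $W$ of
	\[
		\{(Q,Q')\in X\times X: Q'/Q\in T\}
	\]
	contains $(Q_\nu,Q_\nu E_\nu)$ for infinitely many $\nu$. The quotient map $W\to T$ is dominant, so $\dim W\ge\dim T$. Consider the fiber of the first projection $W\to X$ through one of these pairs. It provides an irreducible subvariety $Y\subseteq X\cap Q_\nu T$ which contains $Q_\nu E_\nu$ and satisfies
	\[
		\dim Y\ge\dim T-\dim X>\max\{0,\ \dim X+\dim T-n\}.
	\]
	Here we have used $2\dim X<n$. Thus $Y$ is anomalous, contradicting Lemma \ref{Secant} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Curves}]
	Monomial maps preserve the property of having coordinates in $\Gamma_B$. So does a fixed translation, once $B$ is large. We may therefore replace $\gm^n$ by the smallest coset containing $C$. If now $n\ge3$, then $C^{\oa}=C$ and Theorem \ref{Main} applies. If $n=1$, then $C$ contains every root of unity.

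	Let $n=2$. The degree of the function $yx^{-m}$ on $C$ tends to infinity with $m$. Its logarithmic differential has only simple poles, all in a fixed finite set, and hence has a bounded number of zeros counted with multiplicity. So the number of distinct points of $C$ of the form $(\alpha,\alpha^m)$ tends to infinity. Fix a non-zero $f\in\intg[x,y]$ vanishing on $C$. For large $m$, the polynomial $f(x,x^m)$ has the same non-zero coefficients as $f$. Hence $M(\alpha)$ is bounded independently of $m$, and all these points lie in a single $\Gamma_B^2$.
\end{proof}

\section{The values of $M_1$ and $M_\infty$ and the rank of $\Gamma_B$}\label{Applications}

The main theorems of \cite{Sam} place an optimal factorization of $\alpha$ among the roots of elements of the Galois closure of $\rat(\alpha)$. For numbers of bounded measure and large $\delta$, we can identify the value itself.

\begin{thm}\label{Values}
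	Suppose that $M(\alpha)\le B$ and that $\delta(\alpha)$ is sufficiently large in terms of $B$. Then $M_\infty(\alpha)$ is the least Mahler measure of a number $\beta$ with $\rat[\beta]=\rat[\alpha]$. If moreover $\delta(\alpha)=[\rat(\alpha):\rat]$, then $M_1(\alpha)=M(\alpha)$.
\end{thm}
\begin{proof}
	Put $d=\delta(\alpha)\ge d_0$. For either infimum we need only consider factorizations $\alpha=\alpha_1\cdots\alpha_r$ with every $M(\alpha_i)\le B$. Apply Lemma \ref{Descent} in each degree greater than $d$, working downward. We obtain
	\[
		[\alpha]=\sum_i[\beta_i],\qquad M(\beta_i)\le M(\alpha_i),\qquad\delta(\beta_i)\le d.
	\]
	Let $x_\ell$ be the sum of those $[\beta_i]$ which lie on the line $\ell$. Let $m$ be the line of $\alpha$, and let $\ell$ be another line in its block. By \eqref{Invariant}, the vectors $x_m-[\alpha]$ and $x_\ell$ are conjugate, so
	\begin{equation}\label{TwoLines}
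		0<h(\alpha)\le h(x_m)+h(x_\ell).
	\end{equation}
	Each $\beta_i$ whose class spans $m$ or $\ell$ has degree at least $d$. Hence \eqref{TwoLines} gives $\sum_i\log M(\beta_i)\ge d\,h(\alpha)$, which proves the assertion about $M_1$.

	By \eqref{TwoLines}, at least one such $\beta_i$ exists. A conjugate $\beta$ of it satisfies $\rat[\beta]=m$ and $M(\beta)\le\max_iM(\alpha_i)$. We apply this to a factorization attaining $M_\infty(\alpha)$. Conversely, every $\beta$ with $\rat[\beta]=m$ has $\alpha\in\Gamma_{M(\beta)}$, so that $M_\infty(\alpha)\le M(\beta)$.
\end{proof}

The unit group of a field of degree $D$ has rank at least $D/2-1$. Our last result shows that only a very small part of it can have bounded ultrametric measure.

\begin{thm}\label{Rank}
	Fix $B>1$. If $K$ is a number field of degree $D$, then $\Gamma_B\cap K^\times$ has rank $o(\log D)$ as $D\to\infty$, uniformly in $K$.
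\end{thm}
\begin{proof}
	Let $H_d$ be the image of $\gal(\alg/K)$ in $G_d$, and let $d_1\geq d_0$ be large. For $d>d_1$, put $S_d=H_d\cap\Pi_d$. Since $\Pi_d$ acts trivially on $F_{d-1}$, we have $[G_d:H_d]\ge[G_{d-1}:H_{d-1}]\,[\Pi_d:S_d]$. Writing $S_\Delta$ for the projection of $S_d$ to $R(\Delta)$, we obtain
	\begin{equation}\label{Index}
		D\ge\prod_\Delta[R(\Delta):S_\Delta],
	\end{equation}
	where $\Delta$ runs over the blocks of degree greater than $d_1$.

	Let $W_\Delta$ be the image in $F_d/F_{d-1}$ of the span of $\Delta$, and let $f_\Delta$ be the dimension of the subspace of $W_\Delta$ fixed by $S_\Delta$. The rank in question is at most $\dim F_{d_1}+\sum_\Delta f_\Delta$.

	Suppose that $f=f_\Delta\ge1$, and put $N=|\Delta|$. By Lemma \ref{Descent}, the group $R(\Delta)$ fixes no non-zero vector of $W_\Delta$. So $S_\Delta$ is a proper subgroup, and its index is at least $N$. Also, $S_\Delta$ has at least $f$ orbits on $\Delta$, so its index is at least
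	\[
		\frac{N!}{2\,(N-f+1)!}\ge\frac12\left(\frac Ne\right)^{f-1}.
	\]
	The geometric mean of these two bounds is at least $(N/e)^{f/2}$. Since $N\ge\sqrt{d_1}$, inequality \eqref{Index} shows that the rank is at most
	\[
		\dim F_{d_1}+\frac{2\log D}{\log(\sqrt{d_1}/e)}.
	\]
	As $d_1$ may be taken arbitrarily large, the theorem follows.
\end{proof}

This estimate is within a factor $\log\log D$ of the truth for $B\geq\sqrt3$. The splitting field of $x^m-x-1$ has degree $m!$ by \cite{Osa}, and the roots generate a subgroup of $\Gamma_{\sqrt3}$ of rank $m-1$.

\end{document}
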